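\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}

\title[Universal metrizable flows and generic stabilizers]{Universal metrizable minimal flows and generic stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B05; Secondary: 03E15, 05C55, 22F50, 43A07}
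\keywords{Universal minimal flow, extreme amenability, generic stabilizer, local orbit, Furstenberg boundary}

\begin{document}

\begin{abstract}
We prove that if a metrizable minimal flow of a Polish group $G$ maps onto every \emph{metrizable} minimal $G$-flow, then it is the universal minimal flow, and hence the completion of $G/G^*$ for an extremely amenable subgroup $G^*$. We also prove that for every non-archimedean Polish group, the stabilizer of a generic point of the universal minimal flow is extremely amenable, assuming neither metrizability nor the existence of a comeager orbit. This holds for all Polish groups whose metrizable minimal flows have generically classifiable orbits, has a counterpart for the Furstenberg boundary, and fails for some abelian Polish group.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Pestov~\cite{P} and of Kechris, Pestov, and Todorcevic~\cite{KPT}, the standard way to compute the universal minimal flow $M(G)$ of a Polish group $G$ has been to find a large extremely amenable subgroup. Recall that a \emph{$G$-flow} is a continuous action of $G$ on a non-empty compact Hausdorff space, and that a group is \emph{extremely amenable} (respectively, \emph{amenable}) if each of its flows has a fixed point (respectively, an invariant probability measure). For a closed subgroup $H \leq G$, let $\widehat{G/H}$ be the completion of $G/H$ for the quotient of the right uniformity. The subgroup $H$ is \emph{co-precompact} if $\widehat{G/H}$ is compact.

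Melleray, Nguyen Van Th\'e, and Tsankov \cite[Theorem~1.2]{MNT} explained the success of this method. They showed that $M(G)$ is metrizable and has a $G_\delta$ orbit if and only if $M(G) = \widehat{G/G^*}$ for a closed, co-precompact, extremely amenable $G^* \leq G$. The group $G^*$ is the stabilizer of a generic point. It is now known that either of the two hypotheses can be dropped if the other is kept. Metrizability of $M(G)$ implies that there is a $G_\delta$ orbit, by Zucker~\cite{Z16} for closed subgroups of $S_\infty$ and by Ben Yaacov, Melleray, and Tsankov~\cite{BMT} in general. If $M(G)$ has a comeager orbit, then the stabilizer $G^*$ of a point of that orbit is extremely amenable and $M(G)$ is the Samuel compactification of $G/G^*$ (Zucker~\cite{Z21}). See Basso and Zucker \cite{BZ21,BZ24} for further characterizations of these two classes of groups, and Bal~\cite{Bal} for the proximal analogue.

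We go further in both directions. In the metrizable case, the results above concern a metrizable flow that is universal for \emph{all} minimal flows. Our first theorem says that universality only needs to be tested on metrizable ones.

\begin{theorem}\label{t:univ}
For a Polish group $G$, the following are equivalent:
\begin{enumerate}
\item\label{u:1} Some metrizable $G$-flow maps onto every metrizable minimal $G$-flow.
\item\label{u:2} Some $G$-flow of weight less than $2^{\aleph_0}$ maps onto every metrizable minimal $G$-flow.
\item\label{u:3} $M(G) = \widehat{G/G^*}$ for some closed, co-precompact, extremely amenable $G^* \leq G$.
\end{enumerate}
A minimal flow as in \ref{u:2} is isomorphic to $M(G)$. If the conditions fail, there is a family of $2^{\aleph_0}$ metrizable minimal $G$-flows such that, for every infinite cardinal $\kappa$, a flow of weight at most $\kappa$ maps onto at most $\kappa$ members of the family.
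\end{theorem}

The bound in \ref{u:2} is optimal, because $M(G)$ always has weight at most $2^{\aleph_0}$. Although $M(G)$ is an inverse limit of metrizable flows, the maps provided by \ref{u:1} need not be compatible with one another, so one cannot simply pass to the limit. We prove that \ref{u:2} forces $M(G)$ to be metrizable, and then apply \cite{MNT,BMT}. The theorem also has a consequence for arbitrary groups, including discrete ones.

\begin{cor}\label{c:any}
Let $G$ be any topological group and let $X$ be a metrizable minimal $G$-flow that maps onto every metrizable minimal $G$-flow. Let $\bar G$ be the closure of the image of $G$ in $\Homeo(X)$. Then $X = M(\bar G) = \widehat{\bar G/H}$ for some closed, co-precompact, extremely amenable $H \leq \bar G$.
\end{cor}

Next we drop both hypotheses at once. When all orbits of $M(G)$ are meager, $M(G)$ is neither the completion nor the Samuel compactification of a coset space. The other conclusion of \cite{MNT} still makes sense, however.

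\begin{question}\label{q:main}
Let $G$ be a Polish group. Is the stabilizer $G_z$ extremely amenable for comeager many $z \in M(G)$?
\end{question}

The proofs in \cite{MNT,Z21,Bal} identify the comeager orbit with a coset space by means of Effros's theorem, which is not available here. We replace it by a much weaker condition. Say that a Polish $G$-space $X$ has \emph{generically classifiable orbits} if there are a comeager set $C \sub X$, a continuous action of a non-archimedean Polish group $L$ (that is, a closed subgroup of $S_\infty$) on a Polish space $\Sigma$, and a Borel map $\theta \colon X \to \Sigma$ such that
\begin{equation}\label{eq:class}
Gx = Gx' \iff L\theta(x) = L\theta(x') \qquad \text{for all } x, x' \in C.
\end{equation}
Equivalently, the orbit equivalence relation of $X$ is classifiable by countable structures on a comeager set (see \cite{BK,Hj}). This is a condition on the orbits within one space, and does not concern the isomorphism relation between flows studied in \cite[Section~3.1]{MNT}. It holds trivially if $X$ has a comeager orbit or if $G$ is non-archimedean. It also holds if $G$ is locally compact, since the orbit equivalence relation then reduces to that of a countable group \cite{K92}.

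Let $\Pi_s(G)$ denote the Furstenberg boundary of $G$, that is, its universal minimal strongly proximal flow.

\begin{theorem}\label{t:stab}
Let $G$ be a Polish group.
\begin{enumerate}
\item\label{s:1} If all metrizable factors of $M(G)$ have generically classifiable orbits, then $G_z$ is extremely amenable for comeager many $z \in M(G)$.
\item\label{s:2} If all metrizable factors of $\Pi_s(G)$ have generically classifiable orbits, then $G_z$ is amenable for comeager many $z \in \Pi_s(G)$.
\end{enumerate}
In particular, both conclusions hold for all non-archimedean and all locally compact Polish groups.
\end{theorem}

Comeager orbits pass to factors of minimal flows \cite[Proposition~14.1]{AKL}. Theorem~\ref{t:stab} therefore contains the extreme amenability statement of \cite{MNT}, as well as the statements that the generic stabilizer is extremely amenable or amenable in \cite[Theorem~7.5]{Z21}. Part \ref{s:1} comes from the following result about a single flow.

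\begin{theorem}\label{t:local}
Let $G$ be a Polish group, let $X$ be a metrizable minimal $G$-flow with generically classifiable orbits, and let $\pi \colon M(G) \to X$ be a factor map. The following are equivalent:
\begin{enumerate}
\item\label{l:1} For a non-meager set of $x \in X$, the group $G_x$ fixes a point of $M(G)$.
\item\label{l:2} $G_z = G_{\pi(z)}$ for comeager many $z \in M(G)$.
\item\label{l:3} $G_x$ is extremely amenable for comeager many $x \in X$.
\end{enumerate}
\end{theorem}

For Fra\"iss\'e limits we obtain a counterpart of \cite[Corollary~1.3]{MNT} that has no hypothesis.

\begin{cor}\label{c:fraisse}
Let $\bF$ be a countably infinite Fra\"iss\'e structure. There is a minimal $\Aut(\bF)$-flow $X$ of relational expansions of $\bF$, with at most one new symbol in each arity, such that $\Aut(\bF^*)$ is extremely amenable for comeager many $\bF^* \in X$.
\end{cor}

Unlike the expansion in \cite{MNT}, the generic $\bF^*$ need not be unique up to isomorphism, and $\Aut(\bF^*)$ need not be co-precompact. Co-precompactness cannot be required even for $\omega$-categorical $\bF$, by \cite{EHN}.

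Finally, the hypothesis of Theorem~\ref{t:stab}\ref{s:1} cannot be omitted: in full generality, the answer to Question~\ref{q:main} is negative.

\begin{theorem}\label{t:example}
There is an abelian Polish group $G$ such that the stabilizer of every point of $M(G)$ has order $2$.
\end{theorem}

We have not been able to settle the corresponding problem for part \ref{s:2}.

\begin{question}
Is the stabilizer of a generic point of $\Pi_s(G)$ amenable for every Polish group $G$?
\end{question}

Theorem~\ref{t:univ} is proved in Section~\ref{sec:univ}. Section~\ref{sec:generic} contains the Baire category arguments on stabilizers and local orbits. They are used in Section~\ref{sec:ea} to prove Theorems \ref{t:stab} and \ref{t:local}. Section~\ref{sec:examples} treats automorphism groups and the example of Theorem~\ref{t:example}.

\section{Universal metrizable minimal flows}\label{sec:univ}

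Throughout the paper, $G$ is a Polish group unless stated otherwise, $d$ is a compatible right-invariant metric on $G$, and $B_\eps = \{g : d(g,1) < \eps\}$. These balls are symmetric and $B_\eps B_\delta \sub B_{\eps+\delta}$. A \emph{$G$-map} is a continuous equivariant map. We write $M = M(G)$ and $\Gamma = \Aut(M)$. We will use the following known facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{f:coal} By Ellis's theorem, every $G$-map $M \to M$ is an automorphism, so every $G$-map from a minimal flow to $M$ is an isomorphism. Hence, for any flow $X$, the minimal subflows of $M \times X$ are the graphs of the $G$-maps $M \to X$. If $X$ is minimal and $\pi, \pi' \colon M \to X$ are $G$-maps, then $\pi' = \pi \circ \gamma$ for some $\gamma \in \Gamma$: consider a minimal subflow of $\{(z,z') : \pi'(z) = \pi(z')\}$.
\item\label{f:sep} Countably many continuous functions on a flow generate a separable invariant algebra, so they factor through a metrizable factor. Thus the metrizable factors of a flow separate points, and countably many of them have a common metrizable refinement.
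\item\label{f:cat} Under a $G$-map between minimal flows, preimages of meager sets are meager. This is because finitely many translates of any non-empty open set cover a minimal flow.
\item\label{f:mhp} If $A \sub M$ is open and $U$ is a neighborhood of $1$, then $\cl{A}$ is contained in the interior of $\cl{UA}$ \cite[Section~3]{Z21}.
\end{enumerate}

In this section, $U$ and $V$ denote symmetric open neighborhoods of $1$. Two open sets $A, A' \sub M$ are \emph{$U$-apart} if $UA \cap A' = \emptyset$. By \ref{f:mhp}, they then have disjoint closures. A non-empty open set is \emph{$U$-small} if it does not contain two non-empty open sets that are $U$-apart.

For open $P, Q \sub M$, call $P \times Q$ \emph{syndetic} if it meets every orbit of the diagonal action on $M^2$. By compactness, finitely many elements of $G$ then suffice to move every point into $P \times Q$. By \ref{f:coal}, $P \times Q$ is syndetic iff $\gamma(P) \cap Q \neq \emptyset$ for all $\gamma \in \Gamma$. An open set $A$ is \emph{large} if $A \times A$ is syndetic. This is a variant of the $2$-syndetic sets of Kennedy, Raum, and Salomon~\cite{KRS}. Our aim is to find infinitely many large sets that are uniformly apart when $M$ is not metrizable.

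\begin{lemma}\label{l:pack}
Let $O \sub M$ be non-empty and open, and let $(\gamma_i)_{i \in \N}$ be a sequence in $\Gamma$. Then some point belongs to $\gamma_i(O)$ for infinitely many $i$.
\end{lemma}
\begin{proof}
Fix $z \in M$. Finitely many translates of $O$ cover $M$, so there is $g \in G$ with $g\gamma_i^{-1}(z) \in O$ for infinitely many $i$. For these $i$, we have $gz \in \gamma_i(O)$.
\end{proof}

\begin{lemma}\label{l:remove}
Let $W$ be large and let $(K_i)_{i \in \N}$ be pairwise disjoint subsets of $M$, each of which is the closure of an open set. Then $W \setminus K_i$ is large for some $i$.
\end{lemma}
\begin{proof}
Otherwise there are $\gamma_i \in \Gamma$ with $\gamma_i(W \setminus K_i) \cap (W \setminus K_i) = \emptyset$. Let $F \sub G$ be finite with $F^{-1}(W \times W) = M^2$. An open set that meets $K_i$ meets its interior. By shrinking once for each $g \in F$, we therefore find a non-empty open $O$ such that each $gO$, $g \in F$, meets at most one $K_i$. After discarding finitely many indices, $FO$ meets none of them.

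Given $z \in O$ and $i$, choose $g \in F$ such that $gz$ and $g\gamma_i(z) = \gamma_i(gz)$ are both in $W$. Since $gz \in W \setminus K_i$, we must have $g\gamma_i(z) \in K_i$. Thus $\gamma_i(O) \sub F^{-1}K_i$. No point belongs to $F^{-1}K_i$ for more than $|F|$ indices $i$, which contradicts Lemma~\ref{l:pack}.
\end{proof}

\begin{lemma}\label{l:shrink}
Suppose that $P \times Q$ is syndetic. Then there are a finite $F \sub G$ and a non-empty open $O \sub M$ such that $FO \sub P$ and $FO' \times Q$ is syndetic for every non-empty open $O' \sub O$.
\end{lemma}
\begin{proof}
Let $E \sub G$ be finite with $E^{-1}(P \times Q) = M^2$. Among the sets $\{g \in E : gz \in P\}$, $z \in M$, choose a maximal one $F$, and put $O = \bigcap_{g \in F} g^{-1}P$. Then $\{g \in E : gz \in P\} = F$ for all $z \in O$. If $O' \sub O$ is non-empty and open, every orbit in $M^2$ contains a point $(z,z')$ with $z \in O'$. Some $g \in E$ moves this point into $P \times Q$. Then $g \in F$, so $g(z,z') \in FO' \times Q$.
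\end{proof}

The division into cases in the next proof follows Rosendal's criterion for the existence of a comeager orbit, as used in \cite{BMT,Z18}.

\begin{prop}\label{p:large}
If $M$ is not metrizable, then there are $U$ and large open sets $A_n$, $n \in \N$, that are pairwise $U$-apart.
\end{prop}
\begin{proof}
\emph{Case 1: for some $V$, there is no $V$-small set.} Choose $U$ with $U^3 \sub V$. By repeated splitting, every non-empty open $O$ contains a sequence $(O_i)$ of non-empty open sets that are pairwise $V$-apart. The sets $UO_i$ are pairwise $U$-apart, so their closures are disjoint. If $W$ is large, Lemma~\ref{l:remove} shows that $W \setminus \cl{UO_i}$ is large for some $i$. Applying this in turn to the translates of $O$ by the elements of a finite set $F$, and shrinking $O$ each time, we obtain:
\begin{itemize}
\item[$(*)$] if $W$ is large, $F \sub G$ is finite, and $O$ is non-empty and open, then $W \setminus \cl{UFO'}$ is large for some non-empty open $O' \sub O$.
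\end{itemize}

Let $W$ be large. By Lemma~\ref{l:shrink} for $W \times W$ and by $(*)$, there is an open $P \sub W$ such that $P \times W$ is syndetic and $W' = W \setminus \cl{UP}$ is large. By Lemma~\ref{l:shrink} for $W \times P$ and by $(*)$ for $W'$, there is an open $Q \sub W$ such that $Q \times P$ is syndetic and $W'' = W' \setminus \cl{UQ}$ is large. So $W$ contains two large sets that are $U$-apart, namely $P \cup Q$ and $W''$. Starting with $W = M$ and iterating inside $W''$ gives the required sequence.

\emph{Case 2: for every $V$, there is a $V$-small set.} Then every non-empty open $O$ contains a $V$-small set. Indeed, let $F$ be finite with $F^{-1}O = M$, and let $A$ be small for $\bigcap_{g \in F} g^{-1}Vg$. For some $g \in F$, the set $gA \cap O$ is non-empty, and it is $V$-small.

We claim that for some $V$, there is an infinite family of non-empty open sets that are pairwise $V$-apart. Suppose not. For $V = B_{1/n}$, take a maximal family $\mathcal A_n$ of $V$-small sets that are pairwise $V$-apart. It is finite, and by maximality the sets $\cl{VA}$, $A \in \mathcal A_n$, cover $M$. If $f \in C(M)$ satisfies $|f(vz) - f(z)| \leq \eta$ for all $v \in V$ and $z \in M$, then its oscillation is at most $\eta$ on each $A \in \mathcal A_n$, and at most $3\eta$ on $\cl{VA}$. So every $f \in C(M)$ is a uniform limit of step functions for the countable Boolean algebra generated by all these closed sets. Then $C(M)$ is separable and $M$ is metrizable, a contradiction.

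Let then $(O_n)_{n \in \N}$ be non-empty, open, and pairwise $V$-apart. Choose $U$ with $U^5 \sub V$ and shrink each $O_n$ so that it is $U$-small. The sets $U^2O_m$ are pairwise $U$-apart, so their closures are disjoint. If $\gamma(O_n)$ meets $UO_m$, where $\gamma \in \Gamma$, then $\gamma(O_n) \sub \cl{U^2O_m}$, because $\gamma(O_n)$ is $U$-small. By Lemma~\ref{l:pack}, for each $n$, the set $\Gamma O_n$ meets $UO_m$ for only finitely many $m$. Passing to a subsequence, we may assume that $\Gamma O_n$ and $O_m$ are $U$-apart for all $n < m$. Then the sets $A_n = \Gamma O_n$ are pairwise $U$-apart. They are large because they are non-empty and $\Gamma$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:univ}]
Suppose that $M$ is not metrizable and let $(A_n)$ be as in Proposition~\ref{p:large}. For $S \sub \N$, the sets $\bigcup_{n \in S} A_n$ and $\bigcup_{n \notin S} A_n$ are $U$-apart, so there is a continuous $f_S \colon M \to [0,1]$ equal to $1$ on the first and to $0$ on the second. Let $S \neq T$, let $n \in S \mathbin{\triangle} T$, and let $\gamma, \gamma' \in \Gamma$. As $A_n$ is large, there is $z$ with $\gamma(z), \gamma'(z) \in A_n$. Therefore
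\begin{equation}\label{eq:far}
\|f_S \circ \gamma - f_T \circ \gamma'\| = 1.
\end{equation}
Write $f_S = f'_S \circ \pi_S$, where $\pi_S \colon M \to X_S$ is a metrizable factor and $f'_S \in C(X_S)$.

Let $X$ be a flow of weight at most $\kappa$, with $\kappa$ infinite, and suppose that there are $G$-maps $p_S \colon X \to X_S$ for all $S$ in a family $\mathcal S$. Fix a $G$-map $\pi \colon M \to X$. By \ref{f:coal}, $p_S \circ \pi = \pi_S \circ \gamma_S$ with $\gamma_S \in \Gamma$. By \eqref{eq:far}, the functions $f'_S \circ p_S$, $S \in \mathcal S$, are at mutual distance at least $1$. Since $C(X)$ has a dense subset of size at most $\kappa$, we get $|\mathcal S| \leq \kappa$.

By \cite[Theorem~1.1]{BMT}, which rests on \cite{MNT}, metrizability of $M$ implies \ref{u:3}. We have thus shown that if \ref{u:3} fails, then the family in the last assertion exists, and so \ref{u:2} fails. The implications \ref{u:3}$\Rightarrow$\ref{u:1}$\Rightarrow$\ref{u:2} are clear. Finally, a minimal flow as in \ref{u:2} maps onto the metrizable flow $M$, so it is isomorphic to $M$ by \ref{f:coal}.
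\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:any}]
The group $\bar G$ is Polish and the homomorphism $G \to \bar G$ is continuous with dense image. Hence minimal $\bar G$-flows are minimal $G$-flows, and $G$-maps between them are $\bar G$-maps. Apply Theorem~\ref{t:univ} to $\bar G$ and $X$.
\end{proof}

\section{Stabilizers and local orbits of generic points}\label{sec:generic}

\subsection{Semicontinuity of stabilizers}
The first two lemmas adapt to Polish groups an idea familiar from the theory of uniformly recurrent subgroups \cite{GW}.

\begin{lemma}\label{l:lsc}
Every Polish $G$-space $X$ has an invariant comeager subset $\Omega_X$ such that $\{x \in \Omega_X : G_x \cap O \neq \emptyset\}$ is open in $\Omega_X$ for every open $O \sub G$.
\end{lemma}
\begin{proof}
The sets $X_O = \{x \in X : G_x \cap O \neq \emptyset\}$ are analytic, so they have the Baire property. Hence there is a dense $G_\delta$ set $C$ such that $X_O \cap C$ is open in $C$ for all $O$ in a countable basis, and therefore for all open $O$. Let $\Omega_X$ be the set of $x$ such that $gx \in C$ for comeager many $g$. It is invariant, and it is comeager by the Kuratowski--Ulam theorem. Suppose that $x_n \to x$ in $\Omega_X$ and $x \in X_O$. Choose $g$ such that $gx$ and all $gx_n$ are in $C$. Then $gx \in X_{gOg^{-1}}$, so for large $n$ we have $gx_n \in X_{gOg^{-1}}$, that is, $x_n \in X_O$.
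\end{proof}

We fix such a set $\Omega_X$ for each $X$. If $x_i \to x$ is a convergent net in $\Omega_X$ and $h \in G_x$, then $d(h, G_{x_i}) \to 0$, so there are $h_i \in G_{x_i}$ with $h_i \to h$.

\begin{lemma}\label{l:closed}
Let $p \colon Y \to X$ be a $G$-map between flows, with $X$ metrizable. Suppose that $G_y = G_{p(y)}$ for some $y \in p^{-1}(\Omega_X)$ whose orbit is dense in $Y$. Then this equality holds for all $y \in p^{-1}(\Omega_X)$.
\end{lemma}
\begin{proof}
The set of points of $p^{-1}(\Omega_X)$ where equality holds is invariant, so it suffices to see that it is relatively closed. Let $(y_i)$ be a net in this set converging to $y \in p^{-1}(\Omega_X)$, and let $h \in G_{p(y)}$. Choose $h_i \in G_{p(y_i)}$ with $h_i \to h$. Then $h_i y_i = y_i$, so $hy = y$.
\end{proof}

\begin{lemma}\label{l:relative}
Let $X$ be a metrizable minimal flow, and suppose that $G_x$ fixes a point of $M$ for some $x \in \Omega_X$. Then $G_z = G_{\pi(z)}$ for every $G$-map $\pi \colon M \to X$ and every $z \in \pi^{-1}(\Omega_X)$.
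\end{lemma}
\begin{proof}
Let $z_0 \in M$ be fixed by $G_x$ and let $Y$ be the orbit closure of $(z_0,x)$ in $M \times X$. By Lemma~\ref{l:closed}, $G_{x'}$ fixes $z$ whenever $(z,x') \in Y$ and $x' \in \Omega_X$. By \ref{f:coal}, $Y$ contains the graph of a $G$-map $\pi_0 \colon M \to X$, so the conclusion holds for $\pi_0$. Any other $\pi$ is of the form $\pi_0 \circ \gamma$ with $\gamma \in \Gamma$, and $G_{\gamma(z)} = G_z$.
\end{proof}

The next lemma shows that generic stabilizers are always visible in a metrizable factor.

\begin{lemma}\label{l:reflect}
Every minimal flow $Y$ has a metrizable factor $\pi \colon Y \to X$ such that $G_y = G_{\pi(y)}$ for all $y$ in the comeager set $\pi^{-1}(\Omega_X)$.
\end{lemma}
\begin{proof}
Let $O$ range over a countable basis of $G$. For a metrizable factor $\alpha \colon Y \to X_\alpha$, the set $\{y : G_{\alpha(y)} \cap O \neq \emptyset\}$ has the Baire property by \ref{f:cat}. Let $R(\alpha,O)$ be the regular open set from which it differs by a meager set. If $\beta$ refines $\alpha$, then $R(\beta,O) \sub R(\alpha,O)$. As $Y$ is separable, it has no strictly decreasing $\omega_1$-sequence of regular open sets. In view of \ref{f:sep}, there is therefore an $\alpha$ such that $R(\beta,O) = R(\alpha,O)$ for all $O$ and all metrizable $\beta$ refining $\alpha$.

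Fix such a $\beta$. For comeager many $y$, the closed sets $G_{\beta(y)}$ and $G_{\alpha(y)}$ meet the same basic open sets, and so they are equal. By Lemma~\ref{l:closed}, applied to $X_\beta \to X_\alpha$, they are equal for every $y \in \alpha^{-1}(\Omega_{X_\alpha})$. This set does not depend on $\beta$, and $G_y = \bigcap_\beta G_{\beta(y)}$ by \ref{f:sep}. So we may take $\pi = \alpha$.
\end{proof}

\subsection{Small local orbits}
Let $X$ be a Polish $G$-space. On each orbit we have the metric
\[
\rho(x,x') = \inf \{ d(g,1) : gx = x' \},
\]
whose topology is finer than that of $X$. Points in different orbits are at infinite distance. Note that $\rho(gx,g'x) \leq d(g,g')$.

For open $A \sub X$ and $\delta > 0$, consider the equivalence relation on $A$ generated by the pairs of points of $A$ at $\rho$-distance less than $\delta$. We call its classes \emph{$(A,\delta)$-classes}; they are the local orbits of Hjorth~\cite{Hj}. Say that $x$ has \emph{small local orbits} if for every $\eps > 0$, there are an open $A \ni x$ and $\delta > 0$ such that every $(A,\delta)$-class contained in $Gx$ has $\rho$-diameter at most $\eps$. Any smaller neighborhood of $x$ can then be used in place of $A$.

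If $G$ is non-archimedean, every point has small local orbits: take $A = X$, and $\delta$ such that $B_\delta$ lies in an open subgroup contained in $B_\eps$. The reader interested only in that case can skip the next proposition.

We will use the dichotomy of Kechris, Solecki, and Todorcevic \cite[Section~6]{KST}. There is a graph $\mathbb G_0$ on $2^\N$ whose connected components are dense and whose independent sets with the Baire property are meager, with the following property: for every analytic graph on a Polish space, either the space is a countable union of independent Borel sets, or there is a continuous homomorphism from $\mathbb G_0$ to the graph. See \cite{Gr} for a related use of this dichotomy. Step~2 below is a form of Hjorth's lemma on the generic continuity of reductions along orbits \cite[Chapter~3]{Hj}.

\begin{prop}\label{p:small}
If $X$ has generically classifiable orbits, then comeager many points of $X$ have small local orbits.
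\end{prop}
\begin{proof}
Let $C$, $L$, $\Sigma$, $\theta$ be as in \eqref{eq:class}. We may assume that $C$ is a dense $G_\delta$ set contained in $\Omega_X$ and that $\theta|_C$ is continuous. Fix $\eps > 0$ and a non-empty open $A_0 \sub X$. It suffices to find a non-empty open $A \sub A_0$ and $\delta > 0$ such that, for comeager many $x$, all $(A,\delta)$-classes in $Gx$ have diameter at most $\eps$. Indeed, countably many such sets $A$ then have dense union, and we can intersect over rational $\eps$.

\emph{Step 1. There are a non-empty open $A \sub A_0$, an open subgroup $W \leq L$, and a comeager $C' \sub C$ such that}
\begin{equation}\label{eq:open}
x, x' \in A \cap C' \text{ and } \theta(x') \in W\theta(x) \implies \rho(x,x') < \eps.
\end{equation}
Define $\Theta \colon L \times C \to \Sigma$ by $\Theta(l,x) = l\theta(x)$. Join $(l,x)$ and $(l',x')$ by an edge if they have the same image under $\Theta$ and $\rho(x,x') \geq \eps$. The first condition implies that $x$ and $x'$ lie in the same orbit. Given this, the second says that there is $g$ with $gx = x'$ and $gG_x \cap B_\eps = \emptyset$. By Lemma~\ref{l:lsc}, the set $\{(g,x) \in G \times C : gG_x \cap B_\eps = \emptyset\}$ is closed. So the graph is analytic.

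Suppose that $\chi$ is a continuous homomorphism from $\mathbb G_0$ to this graph, and let $\chi_2 \colon 2^\N \to C$ be its second coordinate. The continuous map $\Theta \circ \chi$ is constant on a dense set, hence constant. So the range of $\chi_2$ lies in a single orbit. That orbit is covered by countably many sets of the form $B_{\eps/2}x$. Their preimages under $\chi_2$ are analytic and $\mathbb G_0$-independent, hence meager, and yet they cover $2^\N$. This is impossible.

Thus $L \times C$ is a countable union of independent Borel sets. One of them, say $I$, is comeager in a box $l_0W \times (A \cap C)$, where $W$ is an open subgroup and $A \sub A_0$ is non-empty and open. By the Kuratowski--Ulam theorem, there is a comeager $C' \sub C$ such that for each $x \in A \cap C'$, we have $(l,x) \in I$ for comeager many $l \in l_0W$. Let $x, x' \in A \cap C'$ and $\theta(x') = w\theta(x)$ with $w \in W$. Choose $l \in l_0W$ such that $(l,x')$ and $(lw,x)$ are both in $I$. These points have the same image under $\Theta$ and are not joined by an edge, so $\rho(x,x') < \eps$.

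\emph{Step 2. After shrinking $A$ and $C'$, there is $\delta > 0$ such that}
\begin{equation}\label{eq:cont}
x, x' \in A \cap C' \text{ and } \rho(x,x') < \delta \implies \theta(x') \in W\theta(x).
\end{equation}
Let $T_m$ be the set of $x$ such that $\theta(ux) \in W\theta(x)$ for comeager many $u \in B_{1/m}$, and let $T = \bigcup_m T_m$. These sets are analytic \cite[29.22]{K95}. For comeager many $x$, the set $D = \{g : gx \in C\}$ is comeager in $G$. Fix such an $x$. The points $\theta(gx)$, $g \in D$, lie in one $L$-orbit, which is a countable union of $W$-orbits. This partitions $D$ into countably many analytic sets $D_j$, and each $D_j$ differs by a meager set from an open set $O_j$. If $g \in D_j \cap O_j$ and $B_{1/m}g \sub O_j$, then $gx \in T_m$. So $gx \in T$ for comeager many $g$. By the Kuratowski--Ulam theorem, some translate of $T$ is comeager, and hence so is $T$. We can therefore shrink $A$ and $C'$ so that $A \cap C' \sub T_m$ for some $m$. Put $\delta = 1/m$.

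Let $x, x' \in A \cap C'$ and $x' = ux$ with $u \in B_\delta$. For generic $v$ in the non-empty open set $B_\delta \cap B_\delta u^{-1}$, the point $\theta(vx') = \theta(vux)$ belongs to both $W\theta(x')$ and $W\theta(x)$. This proves \eqref{eq:cont}.

\emph{Step 3.} Let $x$ be one of the comeager many points for which $\{g : gx \in C'\}$ is comeager. Then $C' \cap Gx$ is $\rho$-dense in $Gx$. Let $x_0, \dots, x_n \in A \cap Gx$ satisfy $\rho(x_i,x_{i+1}) < \delta$ for all $i < n$. Arbitrarily $\rho$-close to this sequence, there is a sequence $x'_0, \dots, x'_n$ in $A \cap C'$ with the same property. By \eqref{eq:cont}, $\theta(x'_n) \in W\theta(x'_0)$, so $\rho(x'_0,x'_n) < \eps$ by \eqref{eq:open}. Hence $\rho(x_0,x_n) \leq \eps$.
\end{proof}

\section{Extreme amenability of generic stabilizers}\label{sec:ea}

The main step is to show that any flow of a generic stabilizer $G_x$ can be imitated in the fiber over $x$ of an extension of $X$. By Baire category, a coloring of $G_x$ with prescribed local behavior gives similar colorings of all nearby stabilizers. This part of the argument is modeled on the proof by Melleray and Tsankov~\cite{MT} that extreme amenability is a $G_\delta$ property. Small local orbits then allow us to assemble these colorings into a single Lipschitz function on $G$. As in \cite{MNT}, we finish by taking an orbit closure in a flow of Lipschitz functions.

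All cubes $[0,1]^k$ and their finite powers carry the maximum metric.

\begin{prop}\label{p:induce}
Let $X$ be a metrizable minimal flow in which comeager many points have small local orbits. Then comeager many $x \in X$ have the following property. Let $Z$ be a $G_x$-flow, let $\varphi \colon Z \to [0,1]^k$ be continuous, let $f_0, \dots, f_n \in G_x$, and let $\eta > 0$. Then there are a $G$-flow $Y$, a $G$-map $p \colon Y \to X$, and a continuous $\psi \colon Y \to [0,1]^k$ such that
\[
\forall y \in p^{-1}(x) \ \exists z \in Z \ \forall i \leq n \quad |\psi(f_i y) - \varphi(f_i z)| \leq 5\eta.
\]
\end{prop}
\begin{proof}
Write $\Omega = \Omega_X$ and fix a countable dense set $G_0 \sub G$. Consider the countably many triples $(\bar e, K, \lambda)$ where, for some $n$ and $k$, $\bar e \in G_0^{n+1}$, $K \sub ([0,1]^k)^{n+1}$ is a finite union of closed rational boxes, and $\lambda$ is a positive integer. Let $S(\bar e,K,\lambda)$ be the set of $x \in \Omega$ for which there is a $\lambda$-Lipschitz map $\xi \colon G \to [0,1]^k$ with
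\begin{equation}\label{eq:witness}
\big(\xi(e_i h)\big)_{i \leq n} \in K \quad \text{for all } h \in G_x.
\end{equation}
This set is closed in $\Omega$. Indeed, suppose that $x_m \to x$ in $\Omega$ and that $\xi_m$ is a witness for $x_m$. Passing to a subsequence, we may assume that $\xi_m$ converges pointwise to some $\xi$. Given $h \in G_x$, choose $h_m \in G_{x_m}$ with $h_m \to h$. Then $\xi_m(e_ih_m) \to \xi(e_ih)$, so $\xi$ is a witness for $x$.

Boundaries of closed sets are nowhere dense. So comeager many $x \in \Omega$ have small local orbits and lie in the interior, relative to $\Omega$, of each set $S(\bar e,K,\lambda)$ that contains them. Fix such an $x$, and let $Z$, $\varphi$, $f_i$, $\eta$ be given. For $r \geq 0$, let $K_r$ be the closed $r$-neighborhood in $([0,1]^k)^{n+1}$ of the compact set
\[
K_0 = \big\{ \big(\varphi(f_i z)\big)_{i \leq n} : z \in Z \big\}.
\]

\emph{Colorings of nearby stabilizers.} Fix $z_0 \in Z$. The map $h \mapsto \varphi(hz_0)$ is bounded and uniformly continuous on $(G_x,d)$, so it is uniformly within $\eta$ of a Lipschitz map to $[0,1]^k$. Extend the latter, one coordinate at a time, to a $\lambda$-Lipschitz map $\xi \colon G \to [0,1]^k$, where $\lambda$ is a positive integer. Choose $e_i \in G_0$ with $d(e_i,f_i) \leq \eta/\lambda$, and a finite union of rational boxes $K$ with $K_{2\eta} \sub K \sub K_{3\eta}$. By right invariance of $d$, the map $\xi$ satisfies \eqref{eq:witness}. By the choice of $x$, there is an open $A \ni x$ with $A \cap \Omega \sub S(\bar e,K,\lambda)$.

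\emph{Assembling the colorings.} Choose $\eps > 0$ such that $d(f_iu,f_i) \leq \eta/\lambda$ for all $u \in B_{2\eps}$ and $i \leq n$. Shrink $A$ and choose $\delta > 0$ so that all $(A,\delta)$-classes in $Gx$ have diameter at most $\eps$. For each such class $c$, pick $g_c \in G$ with $x_c := g_cx \in c$. As $\Omega$ is invariant, $x_c \in A \cap \Omega$, so we can pick a $\lambda$-Lipschitz map $\xi_c$ satisfying \eqref{eq:witness} for $x_c$. On the set $R = \{g \in G : gx \in A\}$, define
\[
\Psi(g) = \xi_c(gg_c^{-1}), \quad \text{where $c$ is the class of $gx$}.
\]
If $g, g' \in R$ and $d(g,g') < \delta$, then $gx$ and $g'x$ are in the same class, so $|\Psi(g) - \Psi(g')| \leq \lambda d(g,g')$. Hence $\Psi$ is $\lambda'$-Lipschitz on $R$, where $\lambda' = \max(\lambda, 1/\delta)$. Extend it to a $\lambda'$-Lipschitz map $\Psi \colon G \to [0,1]^k$.

Since $f_i \in G_x$, continuity of the action and Lemma~\ref{l:lsc} give an open $A'$ with $x \in A' \sub A$ such that, for all $i$, we have $f_iA' \sub A$ and $G_{x'} \cap B_\delta f_i \neq \emptyset$ for all $x' \in A' \cap \Omega$. The last condition means that $\rho(x',f_ix') < \delta$. We claim that
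\begin{equation}\label{eq:good}
gx \in A' \implies \big(\Psi(f_ig)\big)_{i \leq n} \in K_{5\eta}.
\end{equation}
Let $gx \in A'$ and let $c$ be its class. By the choice of $A'$, all points $f_igx$ belong to $c$. As $\rho(x_c,gx) \leq \eps$, we can write $gg_c^{-1} = uh$ with $u \in B_{2\eps}$ and $h \in G_{x_c}$. Then $\Psi(f_ig) = \xi_c(f_iuh)$, and
\[
|\xi_c(f_iuh) - \xi_c(e_ih)| \leq \lambda\, d(f_iu,e_i) \leq 2\eta.
\]
Since $(\xi_c(e_ih))_{i \leq n} \in K \sub K_{3\eta}$, this proves \eqref{eq:good}.

\emph{The extension.} The $\lambda'$-Lipschitz maps $G \to [0,1]^k$ form a $G$-flow $\mathcal F$ for the topology of pointwise convergence and the action $(g\zeta)(g') = \zeta(g'g)$. Let $Y$ be the orbit closure of $(x,\Psi)$ in $X \times \mathcal F$, let $p$ be the first projection, and put $\psi(x',\zeta) = \zeta(1)$. For $y = g(x,\Psi)$, we have $\psi(f_iy) = \Psi(f_ig)$. Every $y \in p^{-1}(x)$ is a limit of such points with $gx \in A'$. By \eqref{eq:good}, it satisfies $(\psi(f_iy))_{i \leq n} \in K_{5\eta}$, as required.
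\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
The implication \ref{l:3}$\Rightarrow$\ref{l:1} is clear, and \ref{l:1}$\Rightarrow$\ref{l:2} follows from Lemma~\ref{l:relative} and \ref{f:cat}.

\ref{l:2}$\Rightarrow$\ref{l:3}. By \ref{f:cat}, the hypothesis of Lemma~\ref{l:relative} holds. By Proposition~\ref{p:small}, comeager many $x \in \Omega_X$ satisfy the conclusion of Proposition~\ref{p:induce}. Fix such an $x$ and a $G_x$-flow $Z$.

Given a continuous $\varphi \colon Z \to [0,1]^k$, elements $f_0 = 1, f_1, \dots, f_n$ of $G_x$, and $\eta > 0$, take $Y$, $p$, $\psi$ as in that proposition. Let $q \colon M \to Y$ be a $G$-map. Since $X$ is minimal, there is $m \in M$ with $p(q(m)) = x$. Lemma~\ref{l:relative}, applied to $p \circ q$, shows that $G_x$ fixes $m$. So it fixes the point $y = q(m)$ of $p^{-1}(x)$, and the values $\psi(f_iy)$ are all equal. Hence the closed set
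\[
\{ z \in Z : |\varphi(f_iz) - \varphi(z)| \leq 10\eta \text{ for all } i \leq n \}
\]
is non-empty. Any finite intersection of sets of this form contains another one. By compactness they have a common point, and that point is fixed by $G_x$.
\end{proof}

Let $\mathcal M(Y)$ denote the flow of Radon probability measures on a flow $Y$. Recall that $Y$ is \emph{strongly proximal} if every orbit closure in $\mathcal M(Y)$ contains a Dirac measure. This property passes to factors. For every flow $Y$, the flow $\mathcal M(Y)$ contains a minimal strongly proximal subflow, so there is a $G$-map $\Pi_s(G) \to \mathcal M(Y)$; see \cite[Chapter~III]{Gl}.

\begin{proof}[Proof of Theorem~\ref{t:stab}]
\ref{s:1}. Apply Lemma~\ref{l:reflect} to $M$. The resulting factor $\pi \colon M \to X$ satisfies condition \ref{l:2} of Theorem~\ref{t:local}, so $G_x$ is extremely amenable for comeager many $x \in X$. By \ref{f:cat}, $G_z = G_{\pi(z)}$ is extremely amenable for comeager many $z \in M$.

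\ref{s:2}. Let $\pi \colon \Pi_s(G) \to X$ be given by Lemma~\ref{l:reflect}. We first show that for every $G$-map $p \colon Y \to X$ from a flow $Y$ and every $x \in \Omega_X$, the fiber $p^{-1}(x)$ carries a $G_x$-invariant probability measure. Let $b \mapsto \nu_b$ be a $G$-map $\Pi_s(G) \to \mathcal M(Y)$. The image of the $G$-map
\[
\Pi_s(G) \to \mathcal M(X), \qquad b \mapsto \tfrac12 \big( p_*\nu_b + \delta_{\pi(b)} \big),
\]
contains a Dirac measure, because $X$ is strongly proximal. Thus $p_*\nu_b = \delta_{\pi(b)}$ for some $b$, and by minimality for all $b$. If $\pi(b) = x \in \Omega_X$, then $\nu_b$ is supported on $p^{-1}(x)$ and is invariant under $G_b = G_x$.

Now let $x \in \Omega_X$ satisfy the conclusion of Proposition~\ref{p:induce}, and let $Z$ be a $G_x$-flow. Given $\varphi$, $f_0 = 1, f_1, \dots, f_n$, and $\eta$, take $Y$, $p$, $\psi$ as in that proposition, and a $G_x$-invariant probability measure $\nu$ on $p^{-1}(x)$. The tuple $\big(\int \psi(f_iy)\, d\nu(y)\big)_{i \leq n}$ has equal entries, and it lies within $5\eta$ of the convex hull of $\{(\varphi(f_iz))_{i \leq n} : z \in Z\}$. So there is $\mu \in \mathcal M(Z)$ with
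\[
\Big| \int \varphi(f_iz)\, d\mu(z) - \int \varphi(z)\, d\mu(z) \Big| \leq 10\eta \quad \text{for all } i \leq n.
\]
By compactness of $\mathcal M(Z)$, there is a $G_x$-invariant probability measure on $Z$. Thus $G_x$ is amenable. By Proposition~\ref{p:small}, this applies to comeager many $x \in X$, and we conclude as in \ref{s:1}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Automorphism groups}
Theorem~\ref{t:stab} applies to all closed subgroups of $S_\infty$. For instance, if such a group has no non-trivial extremely amenable subgroup, then it acts freely on a comeager subset of its universal minimal flow. One cannot replace generic points by all points in the theorem. The flow $M(S_\infty)$ is the space of linear orderings of $\N$, and an ordering of type $\Z$ has an infinite cyclic discrete stabilizer (compare \cite{GN}).

\begin{proof}[Proof of Corollary~\ref{c:fraisse}]
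Let $G = \Aut(\bF)$. By \ref{f:mhp}, $\cl{VA}$ is clopen whenever $A \sub M$ is open and $V \leq G$ is an open subgroup. So $M$ is zero-dimensional. Let $\pi_0 \colon M \to X_0$ be given by Lemma~\ref{l:reflect}. As $X_0$ is metrizable, there are clopen sets $C_n \sub M$, $n \in \N$, that separate any two points with different images under $\pi_0$. Each $C_n$ has an open stabilizer, so it is invariant under the pointwise stabilizer of some tuple $\bar a_n$ of distinct elements of $\bF$. We may take the lengths of these tuples to be strictly increasing.

For $z \in M$, let $\pi(z)$ be the expansion of $\bF$ by the relations
\[
R_n^z = \{ g\bar a_n : g \in G,\ z \in gC_n \}.
\]
The set $gC_n$ depends only on $g\bar a_n$, so $\pi$ is a $G$-map onto a metrizable minimal flow $X$ of expansions. Moreover, $\pi_0$ factors through $\pi$. Hence $G_z \sub G_{\pi(z)} \sub G_{\pi_0(z)} = G_z$ for comeager many $z$. The stabilizer of an expansion is its automorphism group, so Theorem~\ref{t:local} gives the conclusion.
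\end{proof}

\subsection{A group with stabilizers of order two}
The example is an $\ell^1$-sum of Hamming cubes in which all the antipodal maps are identified. The fixed point argument is the concentration of measure method of Gromov and Milman~\cite{GM}.

\begin{proof}[Proof of Theorem~\ref{t:example}]
For $n \geq 1$, let $E_n = (\Z/2\Z)^n$ with the normalized Hamming norm $|\cdot|$, and let $a_n = (1,\dots,1) \in E_n$, so that $|a_n| = 1$. The group
\[
E = \Big\{ v \in \prod_n E_n : \|v\| = \sum_n |v_n| < \infty \Big\}
\]
is abelian, and it is Polish for the metric $\|v - w\|$. We view each $E_n$ as a subgroup of $E$. Let $D$ be the subgroup generated by the $a_n$, and let $D_0$ be its subgroup of index $2$ generated by the sums $a_n + a_m$. Non-zero elements of $D$ have norm at least $1$, so $D_0$ is closed. Put $G = E/D_0$ and let $a \neq 0$ be the common image of the $a_n$ in $G$.

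The natural homomorphism from $E$ to the compact group $\prod_n E_n/\{0,a_n\}$ is continuous, has dense image, and has kernel $D$. It makes this compact group a minimal $G$-flow in which every stabilizer equals $\{0,a\}$. Therefore $G_z \sub \{0,a\}$ for all $z \in M$.

It remains to see that $a$ acts trivially on $M$. Let $\varphi \colon M \to [0,1]^k$ be continuous, let $\eta > 0$, and let $z_0 \in M$. The map $v \mapsto \varphi(v \cdot z_0)$ is uniformly continuous on $E$, so it is uniformly within $\eta$ of a $\lambda$-Lipschitz map $\xi = (\xi_1,\dots,\xi_k)$, for some $\lambda$. Changing one coordinate of $v \in E_n$ changes $\xi_j(v)$ by at most $\lambda/n$. By the Poincar\'e (Efron--Stein) inequality, the variance of $\xi_j$ for the uniform measure on $E_n$ is at most $\lambda^2/(4n)$. Since $v$ and $v + a_n$ have the same distribution,
\[
\mathbb E_{v \in E_n} \sum_{j=1}^k \big(\xi_j(v + a_n) - \xi_j(v)\big)^2 \leq \frac{k\lambda^2}{n}.
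\]
For large $n$, some $v \in E_n$ thus satisfies $|\xi(v+a_n) - \xi(v)| \leq \eta$. The point $z = v \cdot z_0$ then satisfies $|\varphi(a \cdot z) - \varphi(z)| \leq 3\eta$. As $\varphi$ and $\eta$ are arbitrary, compactness gives a point of $M$ fixed by $a$. The set of such points is closed, and it is invariant because $G$ is abelian. So it is all of $M$.
\end{proof}

\end{document}
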